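\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Mthm}{Main Theorem}
\newtheorem*{propD}{Property D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\disk{\mathbb{D}}
\def\uc{\mathbb{S}^1}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Pc{\mathcal{P}}
\def\la{\lambda}
\def\ta{\theta}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\sm{\setminus}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Mod}{mod}

\begin{document}

\title[Core parts of Zakeri slices]
{Modeling core parts of Zakeri slices by itineraries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
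Consider the cubic polynomials with a Siegel fixed point of a given bounded type rotation number.
Blokh, Oversteegen, Shepelevtseva and Timorin constructed a continuous, dynamically defined map from the central part of this slice to a model made from a quadratic filled Julia set.
We give a short proof of their theorem.
A length--area estimate, averaged over chains of bubbles, shows that the filled Julia set retracts onto the closed Siegel disk, continuously in the polynomial.
The model map is obtained by applying this retraction to the orbit of the free critical point.
\end{abstract}

\maketitle

\section{Introduction}

Parameter slices of cubic polynomials often resemble quadratic dynamical planes.
Petersen and Tan Lei \cite{PT} made this precise for polynomials with an attracting fixed point.
We are concerned with the Siegel counterpart of their result, found in \cite{BOST}.

Throughout, $\ta$ is an irrational number of bounded type and $\la=e^{2\pi i\ta}$.
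For a polynomial $f(z)=\la z+\cdots$, let $K(f)$, $J(f)$ and $\Delta(f)$ denote the filled Julia set, the Julia set and the Siegel disk around $0$.
Let $\C_\la$ be the space of linear conjugacy classes $[P]_0$ of cubic polynomials $P(z)=\la z+\cdots$.
Its \emph{central part} $\Pc_\la$ is its intersection with the closure of the principal hyperbolic component.
That is, $[P]_0\in\Pc_\la$ if $P$ is a limit of cubic polynomials for which $0$ is an attracting fixed point with both critical points in its immediate basin.
In this case $K(P)$ is connected.

The model is built from $Q(z)=\la z(1-z/2)$.
The boundary of $\Delta(Q)$ is a Jordan curve through the critical point $1$.
Let $\psi_Q:\ol\disk\to\ol\Delta(Q)$ be the linearizing homeomorphism with $\psi_Q(1)=1$.
The space $\tilde K(Q)$ is obtained from $K(Q)\sm\Delta(Q)$ by gluing $\psi_Q(u)$ to $\psi_Q(\ol u)$ for each $u\in\uc$.
A map of compacta is \emph{monotone} if its fibers are connected, and a plane continuum is \emph{full} if its complement is connected.
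We prove the following two results of \cite{BOST}.

\begin{propD}
If $[P]_0\in\Pc_\la$, then both critical points of $P$ lie in a full $P$-invariant continuum $X(P)$ that carries a continuous map $\eta_P:X(P)\to K(Q)$ with $\eta_P\circ P=Q\circ\eta_P$.
This map is monotone when both critical points belong to $J(P)$.
\end{propD}

\begin{Mthm}
For every $\ta$ of bounded type, there is a continuous map $\Phi_\la:\Pc_\la\to\tilde K(Q)$ whose value at $[P]_0$ is the $\eta_P$-image of a critical point of $P$.
\end{Mthm}

Our map $\Phi_\la$ is the same as that of \cite{BOST}, see Remark \ref{r:same}, but it is defined differently.
We construct a retraction of $K(f)$ onto $\ol\Delta(f)$ and write it, in the linearizing coordinate, as $\rho_f:K(f)\to\ol\disk$.
Then $\eta_P(z)$ is the unique point $w\in K(Q)$ such that
$$
\rho_Q(Q^j(w))=\rho_P(P^j(z))\qquad\text{for all }j\ge 0.
$$
Continuity in the dynamical plane and continuity in the parameter plane both follow from one fact: $\rho_f(z)$ is continuous in the pair $(f,z)$.

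To prove this fact we need curves from $0$ to $\infty$ that cross the bubbles of $f$ and then follow an external ray.
In \cite{BOST} these \emph{Siegel rays} are periodic.
Their landing is deduced from fixed point theorems for plane continua, their stability is proved next, and parameters at which one critical point is mapped to the other need a separate argument.
We choose the curve at random instead.
The $2^n$ possible pieces of depth $n$ share a bounded area, so most of them are exponentially short.
This estimate is uniform in the polynomial and has no exceptional parameters.
It makes the landing and stability theorems unnecessary, and the formula above takes the place of multi-angles.

Yang and Zhang \cite{YZ} have since proved that the central part is homeomorphic to its model.
That stronger result rests on puzzles and on the a priori bounds of \cite{Ya}; we neither use nor recover it.
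No result of \cite{BOST} is used either, but several ideas come from there: the correspondence between cubic and quadratic bubbles (see also \cite{YZ}), separation by Siegel wedges, and the renormalization and symmetry arguments of Section \ref{s:par}.
Bounding most inverse branches by area is a classical device \cite{Ly}.
Our averaging is a uniform variant of the convergence and accessibility of typical branches in Przytycki's geometric coding trees \cite{Pr,PZ}.
The fibers of $\rho_f$ are analogous to the limbs of Roesch and Yin \cite{RY}.

\section{Background and a precise form of the Main Theorem}
\label{s:bcg}

Following Zakeri \cite{Za}, we mark the critical points by using the family
$$
P_c(z)=\la z\Big(1-\frac12\Big(1+\frac1c\Big)z+\frac{z^2}{3c}\Big),\qquad c\in\C\sm\{0\}.
$$
The critical points of $P_c$ are $1$ and $c$.
Let $\Cc^c_\la$ be the set of all $P_c$ with $K(P_c)$ connected and $1\in\partial\Delta(P_c)$.
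Put
$$
\Pc^c_\la=\{P\in\Cc^c_\la:[P]_0\in\Pc_\la\},\qquad \Fc=\Cc^c_\la\sqcup\{Q\}.
$$
The notation $a\lesssim b$ means that $a/b$ is bounded above by a constant depending only on $\ta$.

Beyond textbook material, we use three theorems from complex dynamics.
The proof in \cite{BOST} relies on versions of the same three.

\begin{thm}[\cite{Za,Zh}]
\label{t:qd}
The set of $c$ for which $K(P_c)$ is connected is compact in $\C\sm\{0\}$.
For $f=Q$ and for every $f=P_c$, the boundary of $\Delta(f)$ is a quasicircle through a critical point, with quasicircle constant depending only on $\ta$.
\end{thm}

\begin{thm}[\cite{Pe}]
\label{t:lc}
The set $J(Q)$, and hence $K(Q)$, is locally connected.
\end{thm}

\begin{thm}[{\cite[Theorem B]{BOPT}}]
\label{t:pl}
Let $P$ be a polynomial and $X=P(X)$ a full continuum that is a component of $P^{-1}(X)$.
Suppose that $X$ contains the immediate basins of all attracting and parabolic periodic points lying in $X$.
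Then $X$ is the filled Julia set of a polynomial-like restriction of $P$.
\end{thm}

For $f\in\Fc$, let $\psi_f:\ol\disk\to\ol\Delta(f)$ be the extended Riemann map fixing $0$ and $1$.
It satisfies $f(\psi_f(u))=\psi_f(\la u)$.
The arcs $\psi_f([0,u])$ with $u\in\uc$ are the \emph{radii} of $\Delta(f)$.
The following consequence of Theorem \ref{t:qd} is known, cf.\ \cite{BCR}.

\begin{cor}
\label{c:psi}
The maps $\psi_f$ and $\psi_f^{-1}$ are H\"older, uniformly in $f\in\Fc$.
The family $\Fc$ is compact, and $\psi_f$ depends continuously on $f$ in the uniform norm.
\end{cor}

\begin{proof}
Siegel's linearization estimate is uniform on compact families.
Hence there is $r>0$ such that every $\Delta(f)$ contains $\{|z|<r\}$ and lies in $\{|z|<1/r\}$.
The Riemann maps of uniform quasidisks of this kind are uniformly bi-H\"older.
By Theorem \ref{t:qd} and equicontinuity, any sequence in $\Cc^c_\la$ has a subsequence $f_n$ converging to some $f=P_c$ with $K(f)$ connected, along which $\psi_{f_n}$ converges uniformly to an embedding $\psi$.
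This embedding is conformal in $\disk$ and linearizes $f$, and $\psi(1)=1$ is critical.
So $\psi(\disk)$ is the whole Siegel disk, $f\in\Cc^c_\la$, and $\psi=\psi_f$.
\end{proof}

In particular, if $f_n\to f$ in $\Fc$, then each compact subset of $\Delta(f)$ lies in $\Delta(f_n)$ for large $n$.
Potentials and arguments of external rays are measured by the Riemann map $\C\sm\ol\disk\to\C\sm K(f)$ with positive derivative at infinity.
It also depends continuously on $f$, in the locally uniform topology.

Here is the version of the Main Theorem with marked critical points.

\begin{thm}
\label{t:marked}
For every $P=P_c\in\Cc^c_\la$, there are a full invariant continuum $X(P)\supset\ol\Delta(P)$ and a continuous semiconjugacy $\eta_P:X(P)\to K(Q)$ extending $\psi_Q\circ\psi_P^{-1}$, with the following properties.
\begin{enumerate}
\item The map $\eta_P$ is monotone unless $c\in X(P)\sm J(P)$.
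\item If $P\in\Pc^c_\la$, then $c\in X(P)$.
\item The map $\Phi^c_\la:P_c\mapsto\eta_{P_c}(c)$ is continuous from $\Pc^c_\la$ to $K(Q)\sm\Delta(Q)$.
\end{enumerate}
\end{thm}

\subsection*{Plan of the paper}
Section \ref{s:bub} copies the bubbles of $Q$ into $K(f)$.
Section \ref{s:rays} contains the averaging argument and the construction of $\rho_f$.
Section \ref{s:dyn} defines $\eta_P$ and $X(P)$ and proves part (1) of Theorem \ref{t:marked}.
Section \ref{s:par} proves parts (2) and (3), Property D and the Main Theorem.

\section{Bubbles}
\label{s:bub}

Let $f\in\Fc$.
A \emph{bubble} of $f$ is a component of $f^{-n}(\Delta(f))$ for some $n\ge0$.
The least such $n$ is its \emph{generation}.

\subsection{Thin continua}
Call a continuum $C\subset K(f)\sm\Delta(f)$ \emph{thin} if $C\cap\partial\Delta(f)$ is at most countable.
Single points are allowed.
A connected finite union of thin continua is thin.

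\begin{lem}
\label{l:thin}
A thin continuum has at most one point in $\partial\Delta(f)$.
\end{lem}

\begin{proof}
Suppose that a thin continuum $C$ contains two points $a,b\in\partial\Delta(f)$, and let $\sigma$ be the union of the radii ending at them.
Choose $p,q\in\partial\Delta(f)\sm C$ separating $a$ from $b$ in $\partial\Delta(f)$.
The bounded components of $\C\sm(C\cup\sigma)$ lie in the interior of $K(f)$, whereas $p,q\in J(f)$.
So some path joins $p$ to $q$ outside $C\cup\sigma$.
Together with the radii to $p$ and $q$, it forms a loop that misses $C$ and crosses $\sigma$ exactly once, at $0$.
This loop has different winding numbers around $a$ and $b$, which is impossible since $C$ is connected.
\end{proof}

\subsection{The bubbles of $Q$}
In this subsection, $\Delta=\Delta(Q)$.
Put $T_n=Q^{-n}(\ol\Delta)$ and $T=\bigcup_nT_n$.
All bounded Fatou components of $Q$ are bubbles, so $T$ is dense in $K(Q)$.

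We have $Q(2-w)=Q(w)$.
By Theorem \ref{t:lc}, an external ray lands at $1$.
This ray and its image under $w\mapsto2-w$ cut the plane into two symmetric halves.
Let $H$ be the closed half containing $2-\Delta$, the only bubble of generation one.
Then $H\cap\ol\Delta=\{1\}$.

The critical values of the iterates of $Q$ lie in $\partial\Delta\sm\{1\}$, hence outside $H$.
So, for $n\ge1$, each component of $Q^{-(n-1)}(H)$ is mapped homeomorphically onto $H$ and contains exactly one closed bubble $\ol B$ of generation $n$.
These closed bubbles are therefore disjoint.
Moreover, $\ol B$ meets $T_{n-1}$ only at its \emph{root}, the point sent to $1$ by $Q^{n-1}$.
The \emph{center} and the \emph{radii} of $B$ are defined through the homeomorphism $Q^n:\ol B\to\ol\Delta$.
Since $1$ is not periodic, closed bubbles of generation at least two miss $1$, and hence miss $\partial H$.
Thus
\begin{equation}
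\label{e:H}
\text{a closed bubble other than $\ol\Delta$ that meets $H$ lies in $H$.}
\end{equation}

Define $\pi_n:T\to T_n$ as follows.
It is the identity on $T_n$.
Given $w\in T\sm T_n$, pass to the root of the closed bubble of least generation containing $w$, and repeat until a point of $T_n$ is reached; this point is $\pi_n(w)$.
The closed bubbles used form a connected \emph{chain} from $w$ to $\pi_n(w)$.
Their generations decrease and are greater than $n$.

\begin{lem}
\label{l:Q}
{\rm(a)} If $w\in T\sm\{1\}$, then $\pi_0(w)\ne\pi_0(2-w)$.

{\rm(b)} There are $\eps_n\to0$ such that $|\pi_n(w)-w|\le\eps_n$ for all $w\in T$.
\end{lem}

\begin{proof}
(a) By \eqref{e:H}, $\pi_0(w)=1$ if and only if $w\in H$.
Exactly one of the points $w$, $2-w$ lies in $H$.

(b) Let $m>n$ be the generation of the last bubble in the chain from $w$ to $\pi_n(w)$.
By \eqref{e:H}, the map $Q^{m-1}$ sends the whole chain into $H$.
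Hence the chain lies in one component of $Q^{-(m-1)}(H)$.
The arguments of the external rays in this component fill an interval of length $2^{-m}$.
By Theorem \ref{t:lc}, every point of $J(Q)$ is a landing point, and the landing point is a uniformly continuous function of the argument.
So the diameter of the chain tends to $0$ uniformly as $n\to\infty$.
\end{proof}

\subsection{Copying the bubbles}
The next map need not be unique or continuous.

\begin{lem}
\label{l:xi}
For each $f\in\Fc$, there is an injective map $\xi:T\to K(f)$ such that $f\circ\xi=\xi\circ Q$ and
\begin{enumerate}
\item $\xi=\psi_f\circ\psi_Q^{-1}$ on $\ol\Delta(Q)$, and $\xi(T\sm\Delta(Q))$ misses $\Delta(f)$;
\item $\xi$ is continuous on every radius of every bubble;
\item for $w\notin\Delta(Q)$, some thin continuum contains $\xi(w)$ and $\xi(\pi_0(w))$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\xi$ on $T_0$ by (1).
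Suppose that it is defined on $T_{n-1}$, and let $B$ have generation $n$.
On $\ol B$, only the value at the root is prescribed so far.
A path can be lifted by a polynomial starting from any preimage of its initial point.
So we may define $\xi$ by lifting $\xi\circ Q$ first along the radius from the root to the center, and then along each other radius from the center.

The choice of lifts is arbitrary, with one exception.
For $n=1$, the root goes to the critical point $1$, so the first radius has at least two lifts.
Only one of them is in $\ol\Delta(f)$, and we take another.
Then $\xi(B)$ lies in a component of $f^{-1}(\Delta(f))$ other than $\Delta(f)$, and $\xi(\partial B)\subset J(f)$.
This gives (1) for $n=1$, and by induction for all $n$, as $\Delta(f)$ is invariant.

For (3), join $w$ to $\pi_0(w)$ by finitely many radii in the chain.
Their image misses $\Delta(f)$ and has finitely many points in $J(f)$, so it is thin.

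Finally, $\xi$ is injective on $T_0$.
Suppose that it is injective on $T_{n-1}$, and that $\xi(w)=\xi(w')$ for distinct $w,w'\in T_n$.
Then $Q(w)=Q(w')$, so $w'=2-w$.
By (1), neither point is in $\Delta(Q)$.
Now (3) and Lemma \ref{l:thin} give $\pi_0(w)=\pi_0(w')$, contrary to Lemma \ref{l:Q}(a).
\end{proof}

Fix one such $\xi$ for each $f$, taking the identity for $f=Q$.

\section{Siegel rays}
\label{s:rays}

\subsection{Most lifts are short}
A \emph{lift} of an arc $A$ by $f^n$ is an arc that $f^n$ maps homeomorphically onto $A$.
In the next two lemmas, $f\in\Fc$, and $A_1,\dots,A_p$ are lifts of $A$ by $f^n$, any two of which have at most finitely many common points.

\begin{lem}
\label{l:area}
Let $U\supset A$ be a Jordan disk with $\Mod(U\sm A)\ge m$.
If $f^n$ has degree at most $4$ on each component of $f^{-n}(U)$, then
$$
\frac1p\sum_{i=1}^p\diam A_i\le2\Big(\frac{\area f^{-n}(U)}{mp}\Big)^{1/2}.
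$$
\end{lem}

\begin{proof}
Let $W$ be the component of $f^{-n}(U)$ containing $A_i$; it is simply connected.
Pulling back the extremal metric of $U\sm A$ shows that $\Mod(W\sm A_i)\ge m/4$.
Every loop surrounding $A_i$ has length at least $2\diam A_i$, so $4(\diam A_i)^2\Mod(W\sm A_i)\le\area W$.
Hence $(\diam A_i)^2\le\area(W)/m$.
Each $W$ contains at most four of the lifts.
Sum over $i$ and apply the Cauchy--Schwarz inequality.
\end{proof}

All disks $U$ used below lie in a fixed bounded set, so $\area f^{-n}(U)\lesssim1$.

\begin{lem}
\label{l:radii}
If $A$ is a radius of $\Delta(f)$ and $n\ge1$, then the mean diameter of $A_1,\dots,A_p$ is $\lesssim(n/p)^{1/2}$.
\end{lem}

\begin{proof}
Let $x=\psi_f(u)$ be the endpoint of $A$.
As $\ta$ has bounded type, $|\la^k-1|\gtrsim1/k$.
By Corollary \ref{c:psi}, $|f^k(x)-x|\gtrsim k^{-s}$ for some $s=s(\ta)$.
Also, $f$ is uniformly Lipschitz on the $1$-neighborhood of $K(f)$.
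Hence, for a small constant $\alpha=\alpha(\ta)>0$, the disk $D$ of radius $2\alpha^n$ around $x$ is disjoint from $f(D),\dots,f^n(D)$.
For a small constant $\beta=\beta(\ta)>0$, the arc $A'=\psi_f([(1-\beta^n)u,u])$ lies within $\alpha^n$ of $x$.
Put $A''=\psi_f([0,(1-\beta^n)u])$.
Then
$$
\Mod(D\sm A')\gtrsim1,\qquad
\Mod(\Delta(f)\sm A'')=\Mod(\disk\sm[0,1-\beta^n])\gtrsim1/n,
$$
the latter by the standard estimate for the Gr\"otzsch ring.

Let $W$ be a component of $f^{-n}(D)$ or of $f^{-n}(\Delta(f))$.
Each critical point lies in at most one of $W,f(W),\dots,f^{n-1}(W)$.
In the first case, this is because no point of $D$ returns to $D$ within $n$ steps.
In the second, it is because the only periodic bubble, $\Delta(f)$, has no critical points.
So $f^n$ has degree at most $4$ on $W$.
Apply Lemma \ref{l:area} to $A'$ and to $A''$.
\end{proof}

\subsection{Existence and compactness of Siegel rays}

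\begin{dfn}[Siegel rays]
A \emph{Siegel ray} of $f$ with \emph{direction} $u\in\uc$ is a set $\psi_f([0,u])\cup I\cup R$, where $I$ is a path connected thin continuum containing $\psi_f(u)$, and $R$ is an external ray landing at a point of $I$.
\end{dfn}

\begin{prop}
\label{p:rays}
Let $k\ge0$, and let $f_n\to f$ in $\Fc$.
After passing to a subsequence, there are Siegel rays $\Gamma_n$ of $f_n$ and $\Gamma$ of $f$, all with direction $\la^{-k}$, such that $\Gamma_n\to\Gamma$ in the spherical Hausdorff metric and the external argument of $\Gamma_n$ tends to that of $\Gamma$.
In particular, every $f\in\Fc$ has a Siegel ray with direction $\la^{-k}$.
\end{prop}

\begin{proof}
Let $d=\deg f$.
For an external ray $R$, let $R^j$ be its closed segment between the potentials $d^{-j-1}$ and $d^{-j}$.
We claim that there is $M=M(k,\ta)$ with the following property.
For each $f\in\Fc$ and each integer $N>k$, there are a point $x$, an external ray $R$, and continua $e_j\subset K(f)\sm\Delta(f)$, where $k\le j<N$, such that
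\begin{itemize}
\item[(i)] $\psi_f(\la^{-k})\in e_k$, and consecutive continua $e_j$ intersect;
\item[(ii)] $f^{j+1}(e_j)\subset\psi_f([0,\la])$;
\item[(iii)] all points of $e_j\cup R^j$ are at distance at most $M(3/4)^j$ from $x$.
\end{itemize}

The claim implies the proposition.
Indeed, all these conditions persist when $f$, $x$, the argument of $R$ and the continua $e_j$ converge.
A diagonal subsequence thus gives such data with $N=\infty$ for every $f$.
By (ii), each $e_j$ is a subcontinuum of a finite graph and has finitely many points in $J(f)$.
So $I=\{x\}\cup\bigcup_je_j$ is a path connected thin continuum, and $R$ lands at $x$.
This gives a Siegel ray.
If $f_n\to f$, the data for $f_n$ converge along a subsequence to data for $f$, and the Siegel rays converge because (iii) is uniform.

To prove the claim, put $Z_j=Q^{-j}(0)$, a set of $2^j$ points.
Choose $w\in Z_N$ uniformly at random, and write $\mathbf E$ for the mean over $w$.

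\emph{Step 1: from $0$ to $\xi(w)$.}
The set $L=Q^{-1}(\psi_Q([0,\la]))$ is an arc from $0$ through $1$ to $2$, and it contains no critical values of $Q^j$.
Its $2^j$ disjoint lifts by $Q^j$ match the points of $Z_j$ with those of $Q^{-j}(2)=Z_{j+1}\sm Z_j$.
Set $w_N=w$ and proceed downwards.
If $w_{j+1}\in Z_j$, put $w_j=w_{j+1}$ and $L_j=\{w_j\}$.
Otherwise, let $L_j$ be the lift ending at $w_{j+1}$, and let $w_j\in Z_j$ be its other end.
The map $w_{j+1}\mapsto w_j$ is two-to-one.
So each $w_j$ is uniform in $Z_j$, and each lift occurs as $L_j$ with probability $2^{-j-1}$.

Put $e_j=\xi(L_j)$.
The $\xi$-image of each lift of $L$ consists of two lifts of the radius $\psi_f([0,\la])$ by $f^{j+1}$.
As $\xi$ is injective, Lemma \ref{l:radii} applies to these $2^{j+1}$ arcs and gives
\begin{equation}
\label{e:1}
\mathbf E\diam e_j\lesssim(j+1)^{1/2}\,2^{-j/2}.
\end{equation}

\emph{Step 2: from $\xi(w)$ to the basin of infinity.}
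The map $f^N$ has at most $2N$ critical values, and $\Delta(f)$ contains a fixed disk.
So some horizontal line meets $\Delta(f)$ and stays at distance $\gtrsim1/N$ from these values.
Take a segment $A$ of this line from a point $a\in\Delta(f)$ to a point $b$ of potential $1$.
It lies in a rectangle $U$ free of critical values of $f^N$, with $\Mod(U\sm A)\gtrsim1/N$.

Let $B_w$ be the bubble of $Q$ centered at $w$, and let $a_w$ be the unique point of $\xi(B_w)$ with $f^N(a_w)=a$.
The points $a_w$ are distinct, so the lifts of $A$ by $f^N$ starting at them are disjoint.
Denote their other ends by $b_w$.
Both $\xi(w)$ and $a_w$ lie on the $\xi$-image of a radius of $B_w$, which is a lift of one fixed radius through $a$.
Lemma \ref{l:radii} for these lifts and Lemma \ref{l:area} for the lifts of $A$ give
\begin{equation}
\label{e:2}
\mathbf E\,|\xi(w)-b_w|\lesssim N^{1/2}\,2^{-N/2}.
\end{equation}

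\emph{Step 3: from $b_w$ to infinity.}
The points $b_w$ are distinct and have potential $d^{-N}$, so they lie on distinct external rays $R_w$.
Fix $j<N$.
The point $f^j(a_w)$ is the unique point of $\xi(B_{Q^j(w)})$ sent to $a$ by $f^{N-j}$.
Lifts of $A$ by $f^{N-j}$ are determined by their starting points, so $f^j(b_w)$ depends only on $Q^j(w)$.
Thus the $2^j$ points $w$ with a given value of $Q^j(w)$ give $2^j$ disjoint lifts $R_w^j$, by $f^j$, of one ray segment between the potentials $1/d$ and $1$.
In the B\"ottcher coordinate, this segment has a disk neighborhood of a fixed shape outside $K(f)$.
That neighborhood contains no critical values of $f^j$, since $K(f)$ is connected.
By Lemma \ref{l:area},
\begin{equation}
\label{e:3}
\mathbf E\diam R_w^j\lesssim2^{-j/2}.
\end{equation}

\emph{Step 4: the choice of $w$.}
Since $4/3<\sqrt2$, estimates \eqref{e:1}--\eqref{e:3} show that
$$
S(w)=\Big(\frac43\Big)^N|\xi(w)-b_w|+\sum_{j=0}^{N-1}\Big(\frac43\Big)^j\big(\diam e_j+\diam R^j_w\big)
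$$
has mean at most a constant $M_0(\ta)$.
The event $w_k=0\ne w_{k+1}$ has probability $2^{-k-1}$, so it contains some $w$ with $S(w)\le M=2^{k+1}M_0$.
Take $x=\xi(w)$ and $R=R_w$.
Since $x\in e_{N-1}$ and $b_w\in R^{N-1}$, the triangle inequality gives (iii).
The arc $L_k$ begins with the radius $\psi_Q([0,\la^{-k}])$.
The rest of $L_k$, and all $L_j$ with $j>k$, miss $\Delta(Q)$.
Replacing $e_k$ by $e_k\sm\Delta(f)$ completes the proof of the claim.
\end{proof}

\subsection{Siegel wedges and the retraction}
By Lemma \ref{l:thin},
\begin{equation}
\label{e:one}
\text{no thin continuum meets two Siegel rays with different directions.}
\end{equation}
In particular, two such Siegel rays meet only at $0$.
Every Siegel ray contains one that is a simple curve from $0$ to $\infty$, with the same radius and the same external ray.
Three or more simple Siegel rays with distinct directions cut the plane into open \emph{Siegel wedges}, each bounded by two consecutive rays.
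A wedge meets $\C\sm K(f)$ in the sector between two external rays.
It meets $\ol\Delta(f)$ in the $\psi_f$-image of the sector over an open arc of $\uc$.
The closure of this arc is the \emph{base} of the wedge.
Two wedges with disjoint bases are disjoint, as they are among the four wedges cut out by their boundary rays.

\begin{thm}
\label{t:rho}
There are maps $\rho_f:K(f)\to\ol\disk$, for $f\in\Fc$, such that
\begin{enumerate}
\item $\rho_f=\psi_f^{-1}$ on $\ol\Delta(f)$, and $|\rho_f|=1$ elsewhere;
\item $\rho_f$ is constant on every thin continuum;
\item $\rho_f(z)$ is continuous on $\{(f,z):f\in\Fc,\ z\in K(f)\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C$ be a thin continuum.
The directions $\la^{-k}$ are dense in $\uc$.
By Proposition \ref{p:rays} and \eqref{e:one}, the set $C$ lies in wedges with arbitrarily short bases.
The bases of any two wedges containing $C$ intersect.
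Hence all these bases have exactly one common point $u(C)$.
Put $\rho_f(z)=u(\{z\})$ for $z\in K(f)\sm\Delta(f)$, and $\rho_f=\psi_f^{-1}$ on $\Delta(f)$.
For $z\in\partial\Delta(f)$, the base of any wedge containing $z$ contains $\psi_f^{-1}(z)$, which gives (1).
For $z\in C$, any wedge containing $C$ contains $z$, so $\rho_f(z)=u(C)$, which gives (2).

To prove (3), let $f_n\to f$ and $z_n\to z$ with $z_n\in K(f_n)$.
If $z\in\Delta(f)$, apply Corollary \ref{c:psi}.
Otherwise the same corollary gives $|\rho_{f_n}(z_n)|\to1$.
Passing to a subsequence, assume that $\rho_{f_n}(z_n)\to u\in\uc$.
We must show that $u=\rho_f(z)$.

Fix a small $\eps>0$, and take finitely many directions $\la^{-k}$ that divide $\uc$ into arcs shorter than $\eps$.
Along a further subsequence, Proposition \ref{p:rays} gives Siegel rays $\Gamma_n^k\to\Gamma^k$ with these directions.
Let $y$ be a point of $J(f)$ nearest to $z$.
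The segment $[z,y]$ is thin, so it meets at most one $\Gamma^k$; discard that direction.
Some connected neighborhood $O$ of $[z,y]$ then misses the remaining $\Gamma^k$ and, for large $n$, the remaining $\Gamma_n^k$.
Replace all these rays by simple ones contained in them.
Now $O$ lies in a wedge $W$ of $f$ and in a wedge $W_n$ of $f_n$.

As $y\in J(f)$, there is a point $z'\in O\sm K(f)$.
Its external argument for $f_n$ tends to its external argument for $f$, and the external arguments of the Siegel rays converge too.
So, for large $n$, the wedges $W_n$ and $W$ are bounded by rays with the same two directions, and they have the same base.
This base contains both $u$ and $\rho_f(z)$ and is shorter than $2\eps$.
Since $\eps$ is arbitrary, $u=\rho_f(z)$.
\end{proof}

\section{The dynamical map $\eta_P$}
\label{s:dyn}

\subsection{Itineraries}
The \emph{itinerary} of $z\in K(f)$ is the sequence
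$$
\iota_f(z)=\big(\rho_f(z),\ \rho_f(f(z)),\ \rho_f(f^2(z)),\ \dots\big).
$$
It is continuous in $(f,z)$ for the product topology, and $\iota_f$ semiconjugates $f$ to the shift.
By Lemma \ref{l:xi} and Theorem \ref{t:rho}, we have $\rho_f\circ\xi=\psi_Q^{-1}\circ\pi_0=\rho_Q$ on $T$.
Therefore
\begin{equation}
\label{e:xi}
\iota_f\circ\xi=\iota_Q\quad\text{on }T.
\end{equation}

\begin{lem}
\label{l:inj}
The map $\iota_Q$ is an embedding.
Each $\pi_n$ extends to a continuous map $K(Q)\to T_n$ that moves points by at most $\eps_n$.
\end{lem}

\begin{proof}
Let $\iota^n$ consist of the first $n+1$ coordinates of $\iota_Q$.
We show by induction that $\iota^n$ is injective on $T_n$; for $n=0$ this is clear.
If $w,w'\in T_n$ and $\iota^n(w)=\iota^n(w')$, then $Q(w)=Q(w')$ by the induction hypothesis, and $\pi_0(w)=\pi_0(w')$.
So $w=w'$ by Lemma \ref{l:Q}(a).

If a bubble $B$ has generation greater than $n$, then $\ol B,\dots,Q^n(\ol B)$ are thin, so $\iota^n$ is constant on $\ol B$.
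Hence $\iota^n=\iota^n\circ\pi_n$ on $T$.
As $T$ is dense and $T_n$ is compact, $\iota^n(K(Q))=\iota^n(T_n)$, and $(\iota^n|_{T_n})^{-1}\circ\iota^n$ is a continuous extension of $\pi_n$.
The bound of Lemma \ref{l:Q}(b) persists by continuity.
Points with equal itineraries have equal images under every $\pi_n$, so they coincide.
\end{proof}

\begin{lem}
\label{l:fatou}
Let $U\ne\Delta(f)$ be a bounded Fatou component of $f$.
Then $\rho_f$ is constant on $\ol U$.
The map $\iota_f$ is finite-to-one on $\ol U$ if $U$ is a bubble, and constant on $\ol U$ otherwise.
\end{lem}

\begin{proof}
Arcs in $U$ are thin, and $\rho_f$ is continuous.
This gives the first assertion.
If $U$ is not a bubble, it applies to all images of $U$.
If $U$ is a bubble of generation $n$, then $\iota_f(z)$ determines $f^n(z)$ for $z\in\ol U$.
\end{proof}

\begin{dfn}[The map $\eta_P$]
For $P\in\Cc^c_\la$, let $X^*(P)$ be the set of $z\in K(P)$ with $\iota_P(z)\in\iota_Q(K(Q))$.
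On this set, put $\eta_P=\iota_Q^{-1}\circ\iota_P$.
\end{dfn}

The set $X^*(P)$ is compact and invariant, $\eta_P$ is continuous, and $\eta_P\circ P=Q\circ\eta_P$.
By \eqref{e:xi}, $\xi(T)\subset X^*(P)$ and $\eta_P\circ\xi$ is the identity.
In particular, $\eta_P=\psi_Q\circ\psi_P^{-1}$ on $\ol\Delta(P)$.

\begin{rem}
\label{r:same}
The map of \cite{BOST} is a restriction of $\eta_P$.
It is first defined on the invariant set of points $z$ joined to $0$ by a ``legal arc'', and it sends $z$ to the point $w\in K(Q)$ whose legal arc has the same polar data.
If $z\in\ol\Delta(P)$, then $z$ and $w$ have the same linearizing coordinate.
Otherwise each of the two arcs is a radius followed by a thin arc, and the two radii have the same direction.
In both cases $\rho_P(z)=\rho_Q(w)$, and applying this along the orbit gives $\iota_P(z)=\iota_Q(w)$.
The map is then extended in \cite{BOST} by continuity, and by constants on parabolic basins, which agrees with Lemma \ref{l:fatou}.
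So the two constructions give the same $\Phi_\la$, although the continuum $X(P)$ chosen below may differ from the one in \cite{BOST}.
\end{rem}

\subsection{The continuum $X(P)$}
\label{ss:X}
Let $P=P_c\in\Cc^c_\la$.
For a bubble $B$ of $Q$, the connected set $\xi(B)$ lies in a bubble $\hat B$ of $P$ of the same generation $n$.
Suppose that $P^n:\hat B\to\Delta(P)$ has no critical points.
Then its inverse extends continuously to $\ol\Delta(P)$, because the cluster set at each boundary point is connected and finite.
On $\ol B$, the map $\xi$ is the composition of this inverse with $\xi\circ Q^n$.
So $\xi$ is continuous on $\ol B$, and $\xi(B)=\hat B$.
There are two cases.

\emph{Case 1: $c\in\hat B$ for some $B$.}
Let $n\ge1$ be the generation of $B$.
Bubbles of $P$ of smaller generation contain no critical points, so $\xi$ embeds $T_{n-1}$.
Let $X(P)$ be the union of $\xi(T_{n-1})$ and an arc that starts at the $\xi$-image of the root of $B$ and then runs in $\hat B$ to $c$.
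This continuum is contractible, hence full.
It is invariant since $P(\hat B)=\xi(Q(B))$.
For $z\in\hat B$, choose $w\in B$ with $P(z)=\xi(Q(w))$.
As $\rho_P$ is constant on $\hat B$, we get $\iota_P(z)=\iota_P(\xi(w))=\iota_Q(w)$.
Thus $X(P)\subset X^*(P)$, and $c\in X(P)\sm J(P)$.

\emph{Case 2: no $\hat B$ contains $c$.}
Then $\xi$ is continuous on each $T_n$, and $Y=\ol{\xi(T)}$ is an invariant continuum in $X^*(P)$.
Let $X(P)$ be the union of all continua in $K(P)$ that meet $Y$ and on which $\iota_P$ is constant.
This class of continua is closed under Hausdorff limits and under $P$.
So $X(P)$ is an invariant continuum in $X^*(P)$.
By Lemma \ref{l:fatou}, for every bounded Fatou component $U$ that is not a bubble,
\begin{equation}
\label{e:sat}
\ol U\cap X(P)\ne\varnothing\quad\Longrightarrow\quad\ol U\subset X(P).
\end{equation}

The next proposition completes the proof of part (1) of Theorem \ref{t:marked}.

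\begin{prop}
\label{p:mono}
In Case 2, the map $\eta_P:X(P)\to K(Q)$ is monotone and onto, and $X(P)$ is full.
\end{prop}

\begin{proof}
Let $V$ be a connected relatively open subset of $K(Q)$.
By Theorem \ref{t:lc}, any two points of $V\cap T$ are joined by a path in $V$.
For large $n$, the $\pi_n$-image of this path joins the same points in $V\cap T_n$.
Hence $\xi(V\cap T)$ is connected.
Given $w\in K(Q)$, take a nested basis $V_1\supset V_2\supset\cdots$ of such neighborhoods of $w$.
Since $\eta_P$ is continuous and $\eta_P\circ\xi$ is the identity,
$$
Y\cap\eta_P^{-1}(w)=\bigcap_j\ol{\xi(V_j\cap T)},
$$
which is a nonempty continuum.
The fiber $F=X(P)\cap\eta_P^{-1}(w)$ is a union of continua meeting this one, so it is connected.

Suppose that $\C\sm F$ has a bounded component $G$.
It lies in a Fatou component $U$, and $\iota_P$ is constant on the infinite set $\partial G\subset F\cap\ol U$.
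By Lemma \ref{l:fatou}, $U$ is not a bubble and $\iota_P$ is constant on $\ol U$.
Then $\ol U\subset F$ by \eqref{e:sat}, a contradiction.
So all fibers are full.

By Alexander duality, a plane continuum is full if and only if it is acyclic in \v Cech cohomology.
The Vietoris--Begle theorem \cite{Be} says that a continuous surjection of compacta with acyclic fibers induces an isomorphism in this cohomology.
As $K(Q)$ is full, so is $X(P)$.
\end{proof}

\section{The parameter maps $\Phi^c_\la$ and $\Phi_\la$}
\label{s:par}

\subsection{The free critical point}
We prove part (2) of Theorem \ref{t:marked} by renormalization, as in \cite{BOST}.
A similar count of preimages appears in \cite{BOPT}.

\begin{prop}
\label{p:crit}
If $P=P_c\in\Pc^c_\la$, then $c\in X(P)$.
\end{prop}

\begin{proof}
Suppose that $c\notin X=X(P)$.
Then we are in Case 2, and $c\ne1$.

We first check that every point of $X$ has at least two preimages in $X$, counted with multiplicity.
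Points of $\xi(T)$ have two preimages in $\xi(T)$, since $\xi$ is injective and $\xi(1)=1$ is critical.
Passing to limits, we see that points of $Y$ have at least two preimages in $Y$.
Now let $C\subset K(P)$ be a nondegenerate continuum that meets $Y$ and on which $\iota_P$ is constant.
By Theorem \ref{t:rho}(1), it misses $\Delta(P)$ and has at most one point in $\partial\Delta(P)$.
So each component $C'$ of $P^{-1}(C)$ is thin, and $\iota_P$ is constant on it.
Hence $C'\subset X$ whenever $C'$ meets $Y$.
All points of $C$ have the same number of preimages in $C'$, and the assertion follows.

The point $c$ accounts for two of the three preimages of $P(c)$, so $P(c)\notin X$.
As $X$ is full, it lies in a Jordan disk $V$ that misses $P(c)$.
The component $U$ of $P^{-1}(V)$ containing $X$ has just one critical point, which is simple.
So $P:U\to V$ has degree two.
It follows that $P(X)=X$ and $P^{-1}(X)\cap U=X$.
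By \eqref{e:sat} and Theorem \ref{t:pl}, $X$ is the filled Julia set of a polynomial-like restriction of $P$, necessarily of degree two.

Such restrictions persist under perturbation \cite{DH}.
Thus every cubic polynomial $g$ close to $P$ has a quadratic-like restriction whose domain contains $0$.
Suppose that $0$ is an attracting fixed point of $g$.
The filled Julia set of the restriction contains $0$, and its boundary lies in $J(g)$, so it contains the immediate basin of $0$.
This basin therefore has only one critical point.
Hence $[P]_0\notin\Pc_\la$, a contradiction.
\end{proof}

\subsection{Continuity}

\begin{proof}[Proof of Theorem \ref{t:marked}]
Only part (3) remains.
We have
$$
\Phi^c_\la(P_c)=\iota_Q^{-1}\big(\iota_{P_c}(c)\big),
$$
which is continuous by Theorem \ref{t:rho}(3) and Lemma \ref{l:inj}.
A critical point cannot lie in the Siegel disk, so $|\rho_{P_c}(c)|=1$.
Hence $\Phi^c_\la(P_c)\notin\Delta(Q)$.
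\end{proof}

\subsection{Forgetting the marking}

\begin{proof}[Proof of Property D and of the Main Theorem]
Let $[P]_0\in\Pc_\la$.
By Theorem \ref{t:qd}, a critical point of $P$ lies on $\partial\Delta(P)$.
Rescaling this point to $1$ gives a representative in $\Pc^c_\la$.
So Property D follows from Theorem \ref{t:marked}, and the projection $\tau:\Pc^c_\la\to\Pc_\la$ is onto.
The set $\Pc^c_\la$ is closed in $\Cc^c_\la$, hence compact, and $\Pc_\la$ is Hausdorff.
So $\tau$ is a quotient map.
It remains to show that $\Phi^c_\la$, followed by the projection to $\tilde K(Q)$, is constant on the fibers of $\tau$.

A linear conjugacy preserves critical points, so a fiber with more than one element is a pair $\{P_c,P_{1/c}\}$, where $P_{1/c}(z)=P_c(cz)/c$.
Since $1\in\partial\Delta(P_{1/c})$, we have $c=\psi_{P_c}(u)$ for some $u\in\uc$.
Then $\psi_{P_{1/c}}(\zeta)=\psi_{P_c}(u\zeta)/c$, so $1/c=\psi_{P_{1/c}}(\ol u)$.
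Therefore
$$
\Phi^c_\la(P_c)=\psi_Q(u),\qquad\Phi^c_\la(P_{1/c})=\psi_Q(\ol u),
$$
and these two points are identified in $\tilde K(Q)$.
\end{proof}

\end{document}
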